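\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}

\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{No Escape from the Model Selection Curse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A statistician uses data on other people to choose an action for an agent who reports his own characteristics. Eliaz and Spiegler showed that penalized regression can induce the agent to lie, although the two parties share an objective. We ask whether any other procedure avoids the problem. For convex, symmetric model classes and normal noise, an incentive-compatible procedure can respond to reports only if the class is finite-dimensional. Our main result bounds the gain from lying in terms of the minimax learning curve $R^*$. If one continuous characteristic has an unrestricted linear effect, then the worst-case gain $G$ and risk $R$ of every procedure with $n$ observations satisfy $(1-\frac nN)G+\frac nN R\geq R^*(N)$ for all $N\geq n$. For Sobolev balls, we find the exact asymptotic frontier between risk and manipulability, together with procedures that attain it. In sparse regression, the gain from lying to any minimax procedure is asymptotically as large as its entire risk.
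\end{abstract}

\section{Introduction}

Many decisions are now delegated to prediction algorithms. A patient answers a questionnaire and is assigned a dosage. A subscriber fills in a profile and is assigned content. In each case the algorithm is trained on other people, and is then applied to whatever the user says about himself. Suppose its designer only wants to serve the user. Can he promise that honest answers are in the user's interest?

Eliaz and Spiegler (2019) showed that the promise can fail. In their example, a statistician runs a penalized regression on one binary characteristic, and the agent sometimes does better by misreporting it. They call this the ``model selection curse''. Their analysis holds the procedure fixed, and it ends with the challenge of making incentive compatibility a criterion for choosing the procedure.

This paper takes up that challenge. Our statistician may use any procedure, whether Bayesian or classical, deterministic or random. We ask: \textit{how accurate can a procedure be if agents are to gain little or nothing by lying to it?}

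There are grounds for optimism. An accurate procedure is usually biased, but a biased procedure need not be manipulable. The statistician can coarsen his predictions so that small lies achieve nothing. He can also add noise to the actions that follow tempting reports. Since the agent dislikes variance, noise works as a price, and it can depend on the data in any way.

We show that these instruments do not solve the problem. Our first result concerns exact incentive compatibility. If the set of possible models is convex, symmetric and infinite-dimensional, and the noise is normal, then every incentive-compatible procedure ignores the agent's report. This holds at every sample size.

Our main result measures the size of the problem. Let $R$ be the average loss of truthful agents, and let $G$ be the part of this loss that they can remove by lying. Each is evaluated at its worst-case model. Let $R^*(N)$ be the smallest risk achievable with $N$ observations when incentives are ignored. Suppose that some continuous characteristic has an unrestricted linear effect. Then every procedure with $n$ observations satisfies
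\[
\Big(1-\frac nN\Big)G+\frac nN\,R\ \geq\ R^*(N)\qquad\text{for all }N\geq n .
\]
Apart from that one assumption, the model class is arbitrary. The inequality turns minimax lower bounds into lower bounds on manipulability. In particular, if the learning curve falls like $n^{-\gamma}$ with $\gamma<1$, then $G$ is a non-vanishing share of $R$ for every procedure that learns at this rate.

We then study two standard problems. For functions of $d$ variables with Sobolev smoothness $\alpha$, we characterize all asymptotically attainable pairs $(G,R)$. The frontier has a Cobb--Douglas form, and it is attained by a penalized estimator that is tuned as if the sample were larger than it is. At the most accurate point of the frontier, $G/R=d/(2\alpha+d)$. In sparse linear regression, every asymptotically minimax procedure has $G/R\to1$, and accepting any constant multiple of the minimax risk does not reduce $G$ to first order.\medskip

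\noindent\textit{Related literature}

\noindent Eliaz and Spiegler (2022) extend their analysis of penalized regression to several variables. Caner and Eliaz (2024) give sufficient conditions for an asymptotic form of incentive compatibility of LASSO and related estimators. These papers study particular estimators, whereas our bounds apply to all procedures. Since $G\leq R$, the gain from lying to any consistent procedure vanishes in absolute terms. We ask whether it vanishes relative to the loss that the statistician is trying to reduce.

In Hardt et al.\ (2016), agents alter their features to obtain a favorable classification, and Levanon and Rosenfeld (2022) consider a version with aligned incentives. Dekel et al.\ (2010) and Huang et al.\ (2026) study the cost of strategyproofness when the strategic agents supply the training labels. The observation that variance acts as a transfer under quadratic loss is familiar from the theory of delegation (Kov\'{a}\v{c} and Mylovanov (2009)).

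On the statistical side, Liu and Brown (1993) show that singular problems admit no informative unbiased estimators. Low (1995) and Derumigny and Schmidt-Hieber (2023) prove that bias-variance trade-offs are unavoidable. These results do not bound manipulability, because biased procedures can be incentive compatible. The link between the two is our main contribution. We credit other borrowed tools where we use them.

\section{A Model}

An \textit{agent} privately knows his characteristics $x$. They lie in a measurable space $X$, and their population distribution is $\mu$. A \textit{statistician} chooses an action $a\in\mathbb{R}$, and the agent's loss is $(a-f(x))^2$. The true model $f$ is unknown. It belongs to a class $\F$ of square-integrable functions. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$.

The statistician privately observes $n$ independent pairs $(x_i,y_i)$, where $x_i\sim\mu$ and $y_i=f(x_i)+\varepsilon_i$. The noise is independent of $x_i$, and it has mean zero and an everywhere positive density. The statistician knows this density and $\mu$. The distribution of the sample is denoted $P_f$.

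A \textit{procedure} $\delta$ assigns an action $\delta(r)$ to each report $r\in X$. The action is a jointly measurable function of the report, the sample and an independent randomization device. An agent of type $x$ who reports $r$ has expected loss
\[
L_f(r,x)=\E_f[\delta(r)-f(x)]^2=(m_f(r)-f(x))^2+v_f(r),
\]
where $m_f(r)$ and $v_f(r)$ are the mean and variance of $\delta(r)$. The \textit{bias} is $b_f=m_f-f$. We only consider procedures with $\int L_f(x,x)\,d\mu<\infty$ for every $f\in\F$.

The first definition is that of Eliaz and Spiegler (2019).

\begin{definition}
A procedure is \textbf{incentive compatible} if $L_f(x,x)\leq L_f(r,x)$ for all $f\in\F$ and all $x,r\in X$.
\end{definition}

\begin{definition}
The \textbf{risk} of a procedure and the \textbf{gain from lying} at $f$ are
\[
R(f)=\int L_f(x,x)\,d\mu,\qquad G(f)=\int\Big[L_f(x,x)-\inf_r L_f(r,x)\Big]d\mu .
\]
We write $R=\sup_{f\in\F}R(f)$ and $G=\sup_{f\in\F}G(f)$. The \textbf{learning curve} $R^*(N)$ is the infimum of $R$ over all procedures that use $N$ observations.
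\end{definition}

Incentive compatibility protects honesty whatever the agent believes about $f$. In the same way, $G$ is the largest average gain from lying over all beliefs, since the gain is largest at degenerate ones. It is also the most that an adviser who knows $f$ could charge per user for telling users what to report. Because $G$ averages over types, a lower bound on it is stronger than a lower bound on the gain of the most tempted type.

It will be useful to define the agent's indirect loss when his ideal action is $t$:
\[
U_f(t)=\inf_r\E_f[\delta(r)-t]^2 .
\]
By the triangle inequality, $\sqrt{U_f}$ is $1$-Lipschitz. Moreover,
\begin{equation}
G(f)=R(f)-\int U_f(f(x))\,d\mu , \label{indirect}
\end{equation}
so $0\leq G\leq R$. For a sequence of procedures indexed by the sample size, we write $G_n$ and $R_n$.

\section{Analysis}

We begin with exact incentive compatibility. Say that a procedure \textit{ignores the report} if, for every $f\in\F$, neither $m_f(r)$ nor $v_f(r)$ depends on $r$. The risk of such a procedure is at least the population variance of $f$, however large the sample.

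\begin{proposition}\label{p:exact}
Let the noise be $N(0,\sigma^2)$. Let $\F$ be a convex set of bounded functions with $\F=-\F$, no two of which agree $\mu$-almost everywhere.

(i) If the span of $\F$ is infinite-dimensional, then every incentive-compatible procedure ignores the report.

(ii) If it is finite-dimensional, then there are incentive-compatible procedures with $R_n(f)=O(1/n)$ for every $f\in\F$.
\end{proposition}

\begin{proof}
(i) The span is $V=\bigcup_{t>0}t\F$. At $f=0$, incentive compatibility implies that $\E_0[\delta(r)^2]$ is a finite constant, independent of $r$. For $f\in V$, let $\Lambda_f=dP_f/dP_0$, and extend the mean action to $V$ by $m_f(r)=\E_0[\delta(r)\Lambda_f]$. We have
\[
\E_0[\Lambda_f\Lambda_{f'}]=\Big(\int e^{ff'/\sigma^2}d\mu\Big)^n .
\]
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}
\sup_r|m_{f'}(r)-m_f(r)|\to0\quad\text{if }\|f'-f\|\to0\text{ with }f'\text{ uniformly bounded.} \label{cont}
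\end{equation}
Also, $t\mapsto m_{tf}(r)$ is an entire function. Indeed, for complex $t$ in a bounded set, $|\Lambda_{tf}|$ is dominated by a square-integrable variable of the form $C\exp(C\sum_i|y_i|)$.

\textit{Step 1: Ties are preserved.} Let $x,r$ be types such that $k(x)>k(r)$ for some $k\in\F$. We show that
\begin{equation}
f\in V\ \text{and}\ f(x)=f(r)\quad\Longrightarrow\quad m_f(x)=m_f(r). \label{ties}
\end{equation}
Adding the incentive constraints of $x$ and $r$ gives
\[
(m_f(x)-m_f(r))(f(x)-f(r))\geq0\qquad\text{for all }f\in\F .
\]
If $f\in\frac12\F$ and $f(x)=f(r)$, apply this to $f\pm tk$ and let $t\downarrow0$. By (\ref{cont}), $m_f(x)=m_f(r)$. For a general $f$ as in (\ref{ties}), the entire function $t\mapsto m_{tf}(x)-m_{tf}(r)$ therefore vanishes for small real $t$. It thus vanishes at $t=1$.

\textit{Step 2: Some types are almost invisible in the data.} Fix $x,x'\in X$. The space $V_0=\{k\in V:k(x)=k(x')=0\}$ is infinite-dimensional. By an argument of Grothendieck (1954), no constant $C$ satisfies $\sup|k|\leq C\|k\|$ on $V_0$. Otherwise, take orthonormal $k_1,\dots,k_J\in V_0$ and apply the inequality to $\sum_jk_j(r)k_j$. This gives $\sum_jk_j(r)^2\leq C^2$ for every $r$. Integrating yields $J\leq C^2$ for all $J$, a contradiction. It follows that there are $k_l\in V_0$ and $r_l\in X$ with
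\[
k_l(r_l)=1,\qquad\sup|k_l|\leq2,\qquad\|k_l\|\to0 .
\]

\textit{Step 3.} Fix $f\in\F$. The function $f_l=f+(f(x)-f(r_l))k_l$ takes the same value at $x$ and $r_l$, and a multiple of $k_l$ in $\F$ separates these two types. By (\ref{ties}), $m_{f_l}(x)=m_{f_l}(r_l)$. By (\ref{cont}), $m_f(r_l)\to m_f(x)$. The same argument gives $m_f(r_l)\to m_f(x')$. Thus $m_f(x)=m_f(x')$, and the incentive constraints of $x$ and $x'$ then give $v_f(x)=v_f(x')$.

(ii) Let $e(x)$ be the vector of values of an orthonormal basis of $V$, and let $C=\sup_x|e(x)|^2$. If the matrix $\frac1n\sum_ie(x_i)e(x_i)^{\top}$ has an eigenvalue below $\frac12$, take the action $0$. By Chebyshev's inequality, this event has probability $O(1/n)$. Otherwise, use least squares. Conditional on $x_1,\dots,x_n$, its prediction at any report is unbiased and has variance at most $2\sigma^2C/n$. Add independent zero-mean noise that raises the conditional variance to exactly this level. Honesty is then optimal conditional on any $x_1,\dots,x_n$, and the risk is $O(1/n)$.
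\end{proof}

The logic of part (i) is that an infinite-dimensional class contains types about whom the data say almost nothing. Such a type might share the ideal action of $x$, in which case he must be treated like $x$. He might equally share that of $x'$. The statistician cannot tell these cases apart, so he must treat $x$ and $x'$ alike.

Proposition \ref{p:exact} leaves open the possibility that the incentive to lie is negligible. Our main result addresses this. Say that $\F$ has a \textit{free linear effect} if there is a function $\phi$, whose distribution under $\mu$ has a density, such that
\[
f+\xi\phi\in\F\qquad\text{for all }f\in\F\text{ and }\xi>0 .
\]
For example, $\phi(x)$ may be the patient's weight, with no prior bound on its coefficient. The members of $\F$ may also depend on weight in nonlinear ways, and weight may be correlated with the other characteristics.

\begin{proposition}\label{p:main}
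Suppose that $\F$ has a free linear effect. Consider any procedure with $n$ observations, risk $R<\infty$ and gain from lying $G$.

(i) There is a procedure with $n$ observations whose risk is at most $R$ and whose bias $b^*_f$ satisfies $\|b_f^*\|^2\leq G$ for every $f\in\F$.

(ii) For every $N\geq n$,
\begin{equation}
\Big(1-\frac nN\Big)G+\frac nN\,R\ \geq\ R^*(N). \label{main}
\end{equation}
\end{proposition}

The procedure in part (i) cannot in general be the original one. For instance, tossing a coin between an incentive-compatible procedure and the action $0$ preserves incentive compatibility, and it can create a large bias. Some assumption on $\F$ is also needed. On a bounded class, a constant action has $G=0$ and finite risk, so it violates (\ref{main}) whenever $NR^*(N)$ is unbounded. We return to bounded classes in Section 4.

The proof rests on two lemmas. Both use a distance between the population distributions of ideal actions under two functions:
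\[
D_\tau(f,f')=\sup_\psi\Big|\int[\psi(f(x))-\psi(f'(x))]\,d\mu\Big| ,
\]
where $\psi$ ranges over all $(1/\tau)$-Lipschitz functions from $\mathbb{R}$ to $[0,1]$. The first lemma says that agents can exploit bias in any direction $h$ that leaves this distribution almost unchanged.

\begin{lemma}\label{l:dual}
For every procedure, every $f\in\F$, every $K\geq2$ and every measurable $h$ with $|h|\leq\tau$,
\[
G(f)\ \geq\ 2\langle b_f,h\rangle-\|h\|^2-\frac{2R(f)}{K}-K^2\tau^2D_\tau(f,f+h).
\]
\end{lemma}

\begin{proof}
Let $W=\min\{U_f,K^2\tau^2\}$. Fix $x$ with $L=L_f(x,x)<\infty$, and write $f,h,b$ for $f(x),h(x),b_f(x)$. We claim that
\begin{equation}
L-U_f(f)\ \geq\ 2bh-h^2-\frac{2L}{K}+W(f+h)-W(f). \label{pointwise}
\end{equation}
An agent with ideal action $f+h$ could report $x$. Therefore
\[
W(f+h)\leq U_f(f+h)\leq L-2bh+h^2 .
\]
This proves (\ref{pointwise}) when $W(f)=U_f(f)$. In the remaining case, $L\geq U_f(f)>K^2\tau^2$. Then $2bh\leq2\tau\sqrt L\leq2L/K$ and $W(f+h)\leq W(f)$. So the right side of (\ref{pointwise}) is non-positive, while the left side is non-negative.

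Since $\sqrt{U_f}$ is $1$-Lipschitz, $W/(K^2\tau^2)$ has Lipschitz constant at most $2/(K\tau)\leq1/\tau$. It takes values in $[0,1]$. Integrating (\ref{pointwise}) completes the proof.
\end{proof}

The second lemma says that once a random multiple of $\phi$ is added to the model, any given $h$ leaves the distribution almost unchanged. The coefficient is spread over many orders of magnitude, because $g$ and $h$ may be aligned with $\phi$ at any one scale. The Fourier argument is in the spirit of Kaufman's (1968) proof of Marstrand's projection theorem.

\begin{lemma}\label{l:mix}
Suppose that the distribution of $\phi$ has a density. There is a function $\eta$, which depends only on this distribution and satisfies $\eta(M)\to0$ as $M\to\infty$, with the following property. If $|h|\leq\tau\leq\xi_0$, $\|g\|\leq\xi_0$, and $\log(\xi/\xi_0)$ is uniform on $[0,M]$, then
\[
\E_\xi\,D_\tau(g+\xi\phi,\ g+\xi\phi+h)\leq\eta(M).
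\]
\end{lemma}

\begin{proof}
By rescaling, assume $\tau=1$. Let $p$ be the density of $\phi$, and fix $\zeta\in(0,1)$. Choose $B\geq\zeta^{-1/2}$ such that $\mu\{|\phi|>B\text{ or }p(\phi)>B\}\leq\zeta$. By Chebyshev's inequality, the set
\[
A=\{x:\ |\phi(x)|\leq B,\ p(\phi(x))\leq B,\ |g(x)|\leq B\xi_0\}
\]
has measure at least $1-2\zeta$.

Take the difference between the images of $\mu|_A$ under $g+\xi\phi$ and $g+\xi\phi+h$. Let $q_\xi$ be its convolution with the uniform density on $[-\zeta,\zeta]$. Since $\xi\geq\xi_0\geq1$, the function $q_\xi$ vanishes outside $[-4B\xi,4B\xi]$. The same convolution changes a $1$-Lipschitz function by at most $\zeta$. Hence
\begin{equation}
D_1(g+\xi\phi,\ g+\xi\phi+h)\leq4\zeta+\int|q_\xi|\leq4\zeta+\Big(8B\xi\int q_\xi^2\Big)^{1/2}. \label{l1l2}
\end{equation}
The Fourier transform of $q_\xi$ at $\omega$ is $\frac{\sin\zeta\omega}{\zeta\omega}I(\omega,\xi)$, where
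\[
I(\omega,\xi)=\int_Ae^{i\omega\xi\phi}\,e^{i\omega g}(1-e^{i\omega h})\,d\mu .
\]

Fix $\omega\neq0$, and consider the image under $\phi$ of the complex measure $\mathbf{1}_Ae^{i\omega g}(1-e^{i\omega h})\mu$. It does not depend on $\xi$, it is supported on $[-B,B]$, and its density has modulus at most $B\min\{2,|\omega|\}$. Its Fourier transform at $\omega\xi$ is $I(\omega,\xi)$. Plancherel's theorem in the variable $\xi$ gives
\[
\int_{\mathbb{R}}|I(\omega,\xi)|^2d\xi\leq\frac{2\pi}{|\omega|}\cdot2B^3\min\{4,\omega^2\}\leq8\pi B^3 .
\]
The density of $\xi$ is $1/(M\xi)$ on its support. Applying Plancherel's theorem again, now in $\omega$,
\[
\E_\xi\Big[\xi\int q_\xi^2\Big]\leq\frac{8\pi B^3}{2\pi M}\int_{\mathbb{R}}\Big(\frac{\sin\zeta\omega}{\zeta\omega}\Big)^2d\omega=\frac{4\pi B^3}{\zeta M}.
\]
By (\ref{l1l2}) and Jensen's inequality, the expected distance is at most $4\zeta+(32\pi B^4/(\zeta M))^{1/2}$. Let $\eta(M)$ be the infimum of this bound over $\zeta$.
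\end{proof}

We now introduce two operations on procedures. The first is \textit{tilting}. Draw $\xi$ as in Lemma \ref{l:mix}, run $\delta$ on the modified sample $(x_i,\,y_i+\xi\phi(x_i))_i$, and subtract $\xi\phi(r)$ from the resulting action. Let $\bar\delta(r)$ be the average of the outcome over $\xi$ and over the randomization of $\delta$. (Set it to $0$ if the average does not exist.)

If the true model is $g$, the modified sample is distributed as $P_{g+\xi\phi}$. Suppose that $g+\xi\phi\in\F$ for all $\xi\in[\xi_0,e^M\xi_0]$. Then the risk of $\bar\delta$ at $g$ is at most $R$, by Jensen's inequality, and its bias is $\bar b_g=\E_\xi b_{g+\xi\phi}$. Apply Lemma \ref{l:dual} at $g+\xi\phi$, average over $\xi$ and use Lemma \ref{l:mix}. Whenever $|h|\leq\tau\leq\xi_0$ and $\|g\|\leq\xi_0$, we obtain
\begin{equation}
2\langle\bar b_g,h\rangle-\|h\|^2\ \leq\ G+\frac{2R}{K}+K^2\tau^2\eta(M). \label{tilt}
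\end{equation}

The second operation is \textit{subsample averaging} (see B\"{u}hlmann and Yu (2002)). Given $N\geq n$ observations, average a deterministic procedure over all ordered $n$-tuples of distinct observations. This does not change the mean action. The variance of a U-statistic of order $n$ is at most $n/N$ times that of its kernel (Hoeffding (1948)). Therefore, if a truthful type faces bias $b$ and expected loss $L$ before averaging, his expected loss afterwards is at most
\begin{equation}
b^2+\frac nN(L-b^2)=\Big(1-\frac nN\Big)b^2+\frac nN L . \label{bag}
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:main}]
For $M=1,2,\dots$, let $\delta_M$ be the tilted procedure with parameters $M$ and $\xi_0=M$, and let $b^M_g$ be its bias. Fix $g\in\F$ and a bounded $h$. Inequality (\ref{tilt}) applies for all large $M$. Letting $M\to\infty$ and then $K\to\infty$ gives
\begin{equation}
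\limsup_{M\to\infty}\ 2\langle b^M_g,h\rangle-\|h\|^2\leq G. \label{limsup}
\end{equation}

We pass to a limiting procedure, as in the Hunt--Stein argument. Fix $g_0\in\F$. The sequence $(\delta_M)$ is bounded in $L^2(\mu\otimes P_{g_0})$. By weak compactness and Mazur's lemma, there are convex combinations $\delta_M'$ of $\delta_M,\delta_{M+1},\dots$ that converge almost everywhere to some $\delta^*$. The noise density is positive, so the measures $\mu\otimes P_g$ all have the same null sets. The convergence thus holds almost everywhere under each $g\in\F$.

Each $\delta'_M$ has risk at most $R$ by convexity. By Fatou's lemma, so does $\delta^*$. The same bound gives uniform integrability, so the inner product of $h$ with the bias of $\delta'_M$ converges to $\langle b^*_g,h\rangle$. Inequality (\ref{limsup}) is preserved under these convex combinations. Hence $2\langle b_g^*,h\rangle-\|h\|^2\leq G$ for every bounded $h$. Letting $h\to b_g^*$ in $L^2(\mu)$ proves (i).

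For (ii), apply subsample averaging to $\delta^*$ and integrate (\ref{bag}). The result is a procedure with $N$ observations whose risk is at most the left side of (\ref{main}).
\end{proof}

To see the intuition, recall that variance acts as a price. Agents with the same ideal action face the same choice problem, so prices can only sustain bias that depends on the ideal action. Tilting reshuffles which types share an ideal action, and so it averages out this kind of bias. The bias that remains is bias that agents could have exploited. If there is little of it, the error consists mostly of variance, and variance can be reduced at the rate $1/N$. A procedure that is hard to manipulate therefore yields a fast way to learn, and the learning curve limits how fast this can be.

In particular, an incentive-compatible procedure with finite risk at a single sample size forces $R^*(N)=O(1/N)$. Slower learning curves give the following bounds.

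\begin{claim}\label{c:rates}
Suppose that $\F$ has a free linear effect, and let $0<\gamma<1$.

(i) If $R^*(N)\geq cN^{-\gamma}$ for some $c>0$ and all $N$, then every procedure with finite risk satisfies $G^{1-\gamma}R^{\gamma}\geq\frac c4\,n^{-\gamma}$. Thus, if $R_n=O(n^{-\gamma})$, then $\liminf G_n/R_n>0$.

(ii) If $R^*(n)=n^{-\gamma+o(1)}$ and $R_n/R^*(n)\to1$, then $\limsup G_n/R_n\geq1-\gamma$.
\end{claim}

\begin{proof}
(i) Taking $N$ large in (\ref{main}) shows that $G>0$. Now take $N=\lceil nR/G\rceil$, which lies between $n$ and $2nR/G$. Then (\ref{main}) gives $2G\geq c(2nR/G)^{-\gamma}$.

(ii) Let $\theta>\limsup G_n/R_n$ and $\lambda\in(0,1)$. Define $n_1=1$ and $n_{k+1}=\lceil n_k/\lambda\rceil$. By (\ref{main}), $R^*(n_{k+1})/R^*(n_k)\leq(1-\lambda)\theta+\lambda$ for large $k$. Since $R^*(n_k)^{1/k}\to\lambda^\gamma$, it follows that $\theta\geq(\lambda^\gamma-\lambda)/(1-\lambda)$. Let $\lambda\to1$.
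\end{proof}

\noindent\textit{An example: Bounded curvature}

\noindent Let $\mu$ be uniform on $[0,1]^d$, let the noise be normal, and let $\F$ consist of all functions whose second partial derivatives are bounded by one. Any coordinate has a free linear effect. Stone's (1982) lower bound gives $R^*(N)\geq cN^{-4/(4+d)}$. By Claim \ref{c:rates}, every procedure with finite risk satisfies $G\geq c'(nR)^{-4/d}$, where $c'>0$ depends only on $d$ and the noise variance. When $d$ is large, the bound falls very slowly as the statistician gives up accuracy. $\square$

\section{What Does It Cost to Weaken the Curse?}

Eliaz and Spiegler (2019) ask, for their one-variable example, whether the curse can be overcome by reducing the penalty as the sample grows. We study the corresponding design problem in two settings where regularization is indispensable. Neither class has a free linear effect. Throughout this section, the noise is $N(0,\sigma^2)$.\medskip

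\noindent\textit{Smooth models}

\noindent Let $\mu$ be uniform on $X=[0,1]^d$, and fix $\alpha>0$. The functions
\[
e_j(x)=\cos(2\pi j\cdot x)+\sin(2\pi j\cdot x),\qquad j\in\mathbb{Z}^d,
\]
form an orthonormal basis, and $e_j^2+e_{-j}^2=2$. Let $a_j=\max\{1,|j|\}^\alpha$. The class $\F$ is the Sobolev ball of continuous functions whose coefficients $\beta_j=\langle f,e_j\rangle$ satisfy $\sum_ja_j^2\beta_j^2\leq1$. Set $\gamma=2\alpha/(2\alpha+d)$.

Call a pair of numbers $(\bar G,\bar R)$ \textit{attainable} if some sequence of procedures has $\limsup G_n/R^*(n)\leq\bar G$ and $\limsup R_n/R^*(n)\leq\bar R$.

\begin{proposition}\label{p:sobolev}
The pair $(\bar G,\bar R)$ is attainable if and only if
\begin{equation}
(1-\lambda)\bar G+\lambda\bar R\geq\lambda^\gamma\qquad\text{for all }\lambda\in(0,1]. \label{region}
\end{equation}
The efficient attainable pairs form the curve
\[
\Big(\frac{\bar G}{1-\gamma}\Big)^{1-\gamma}\Big(\frac{\bar R-\bar G}{\gamma}\Big)^{\gamma}=1,\qquad0<\bar G\leq1-\gamma .
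\]
\end{proposition}

\begin{proof}
We use the weights of Pinsker (1980). For a sample size $N$, let $w_j=(1-\kappa a_j)_+$, where $\kappa>0$ is the unique solution of $\kappa=\frac{\sigma^2}{N}\sum_ja_jw_j$. Define
\[
Q_N=\frac{\sigma^2}{N}\sum_jw_j=\kappa^2+\frac{\sigma^2}{N}\sum_jw_j^2 .
\]
As $N\to\infty$, we have $\kappa\to0$. Let $C_d$ be the volume of the unit ball. Riemann sums give
\[
\sum_jw_j\sim C_d\kappa^{-d/\alpha}\frac{\alpha}{\alpha+d},\qquad\sum_jw_j^2\sim C_d\kappa^{-d/\alpha}\frac{2\alpha^2}{(\alpha+d)(2\alpha+d)} .
\]
The ratio of the second sum to the first tends to $\gamma$. Consequently, for some constant $C>0$,
\begin{equation}
\kappa^2\sim(1-\gamma)Q_N,\qquad\frac{\sigma^2}{N}\sum_jw_j^2\sim\gamma Q_N,\qquad Q_N\sim CN^{-\gamma}. \label{pinsker}
\end{equation}
We prove the result with $Q_n$ in place of $R^*(n)$. The case $\lambda=1$ of the two steps below then recovers Pinsker's formula $R^*(n)\sim Q_n$. Fix $\lambda\in(0,1]$ and let $N=\lceil n/\lambda\rceil$.

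\textit{Step 1: Necessity.} Consider procedures that attain $(\bar G,\bar R)$. Fix $\zeta\in(0,\frac12)$, $K\geq2$ and $T,M>0$. Let $\phi=e_{(1,0,\dots,0)}$. This function belongs to $\F$, and its distribution has a density. Set
\[
\xi_0=\zeta e^{-M},\qquad\tau^2=TQ_N,\qquad\F_0=\{g\in(1-\zeta)\F:\|g\|\leq\xi_0\}.
\]
By convexity, $g+\xi\phi\in\F$ for all $g\in\F_0$ and $0\leq\xi\leq\zeta$. For large $n$ we have $\tau\leq\xi_0$, so (\ref{tilt}) applies. Take $h$ to be $\bar b_g$ truncated to $[-\tau,\tau]$. Since $2\bar b_gh-h^2\geq\min\{\bar b_g^2,\tau^2\}$,
\[
\int\min\{\bar b_g^2,\tau^2\}\,d\mu\leq G_n+\frac{2R_n}{K}+K^2\tau^2\eta(M).
\]
Let $\tilde\delta$ be the subsample average of the tilted procedure over $N$ observations. Because $L\geq b^2$, the minimum of (\ref{bag}) and $\tau^2$ is at most $(1-\frac nN)\min\{b^2,\tau^2\}+\frac nNL$. Thus, for every $g\in\F_0$,
\[
\int\E_g\min\{(\tilde\delta-g)^2,\tau^2\}\,d\mu\leq\Big(1-\frac nN\Big)G_n+\frac nNR_n+\frac{2R_n}{K}+K^2\tau^2\eta(M).
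\]

The Appendix shows that Pinsker's lower bound survives the cap on the loss. Specifically, with $Z$ standard normal, every estimator $\tilde\delta$ based on $N$ observations satisfies
\begin{equation}
\sup_{g\in\F_0}\int\E_g\min\{(\tilde\delta-g)^2,\tau^2\}\,d\mu\geq\Big[(1-2\zeta)^2\,\E\frac{Z^2}{1+Z^2/T}-o(1)\Big]Q_N. \label{capped}
\end{equation}
Combine the last two inequalities, divide by $Q_n$ and let $n\to\infty$. Next let $M\to\infty$. Finally, let $K,T\to\infty$ and $\zeta\to0$. Since $Q_N/Q_n\to\lambda^\gamma$, this gives (\ref{region}).

\textit{Step 2: Construction.} Use the first $n_0=\lfloor\sqrt n\rfloor$ observations to form a pilot estimate $\tilde f=\sum_j\tilde\beta_je_j$. Here $\tilde\beta_j=\frac1{n_0}\sum_{i\leq n_0}y_ie_j(x_i)$ if $|j|\leq\log n$, and $\tilde\beta_j=0$ otherwise. Uniformly on $\F$,
\[
\E_f\|\tilde f-f\|^2\leq(\log n)^{-2\alpha}+O((\log n)^d/n_0)\to0 .
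\]
Let $n_1=n-n_0$. Using the weights for sample size $N$, define
\[
\hat\beta_j=\tilde\beta_j+\frac1{n_1}\sum_{i>n_0}(y_i-\tilde f(x_i))e_j(x_i),\qquad\delta(r)=\sum_jw_j\hat\beta_je_j(r).
\]
Conditional on the pilot, $\hat\beta_j$ is unbiased. Its variance is therefore at most $(\sigma^2+2\E_f\|\tilde f-f\|^2)/n_1$. Let $v=\frac{\sigma^2}{n_1}\sum_jw_j^2$. Since $1-w_j\leq\kappa a_j$, the squared bias of $\delta$ is at most $\kappa^2$, and so $R_n\leq\kappa^2+(1+o(1))v$.

At every report $r$, the noise in the last $n_1$ observations alone contributes a variance of $\frac{\sigma^2}{n_1}\sum_jw_j^2e_j(r)^2=v$. Hence $U_f\geq v$, and (\ref{indirect}) gives $G_n\leq\kappa^2+o(v)$. By (\ref{pinsker}), these procedures attain
\begin{equation}
\bar G_\lambda=(1-\gamma)\lambda^\gamma,\qquad\bar R_\lambda=(1-\gamma)\lambda^\gamma+\gamma\lambda^{\gamma-1}. \label{curve}
\end{equation}

\textit{Step 3: Sufficiency.} Suppose that (\ref{region}) holds. Taking $\lambda$ small shows that $\bar G>0$. If $\bar G\geq1-\gamma$, use the procedure with $\lambda=1$, noting that $\bar R\geq1$. Otherwise, choose $\lambda$ such that $\bar G_\lambda=\bar G$. For this $\lambda$, (\ref{region}) reads $\bar R\geq\bar R_\lambda$. Finally, $\bar G_\lambda$ increases and $\bar R_\lambda$ decreases in $\lambda$, so (\ref{curve}) parametrizes the efficient pairs. Eliminating $\lambda$ gives the stated curve.
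\end{proof}

Thus, on the Sobolev ball, the inequalities (\ref{main}) are asymptotically the only restrictions on $(G,R)$. The efficient procedure drops the variables with $w_j=0$ and shrinks the others, using the penalty that would suit a sample $1/\lambda$ times larger. Coarse menus, added noise and nonlinear algorithms cannot improve on it to first order.

For example, when $\alpha=1$ and $d=2$, the frontier is $\bar G(\bar R-\bar G)=\frac14$. The gain from lying to a minimax procedure is at least half of its risk. Halving this gain raises the risk by a quarter, and dividing it by five multiplies the risk by $2.6$.\medskip

\noindent\textit{Sparse models}

\noindent Now let $x$ have $p$ independent coordinates, either all standard normal or all uniform on $\{-1,1\}$. Let $\F$ consist of the functions $\beta\cdot x$ with at most $s$ non-zero coefficients. Write
\[
\ell=\log(p/s),\qquad B_n=2\sigma^2s\ell/n .
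\]
We assume that $s\to\infty$, $\ell\to\infty$ and $\ell/n\to0$ as $n\to\infty$. In the binary case we also assume that $s/\ell\to\infty$.

\begin{proposition}\label{p:sparse}
Fix $\rho\in[0,1)$. If $R_n\leq(p/s)^{\rho+o(1)}B_n$, then
\[
G_n\geq\big[(1-\sqrt\rho)^2-o(1)\big]B_n .
\]
\end{proposition}

\begin{proof}
Fix $0<c<(1-\sqrt\rho)^2$, and choose $\rho'>\rho$ with $\sqrt c+\sqrt{\rho'}<1$. Set $\theta=\sqrt{cB_n/s}$, $K=e^\ell$ and $\tau=e^\ell\sqrt{B_n}$.

\textit{Step 1: A few coordinates replace the free linear effect.} We construct a linear function $u$ of the first $J=o(s)$ coordinates such that
\begin{equation}
K^2\tau^2D_\tau(u+g,\ u+g+h)=o(B_n), \label{lever}
\end{equation}
uniformly over functions $g,h$ of the other coordinates with $|h|\leq\tau$. Conditional on those coordinates, adding $h$ shifts the distribution of $u+g$ by at most $\tau$.

In the normal case, take $J=1$ and $u=e^{5\ell}\tau x_1$, so that $D_\tau\leq e^{-5\ell}$. In the binary case, take $J=\lceil12\ell\rceil$ and $u=\frac\iota2\sum_{j\leq J}2^{j-1}x_j$, where $\iota=2^{-J/2}\tau$. Then $u$ is uniform on $2^J$ points with spacing $\iota$. Rounding the shift toward zero to a multiple of $\iota$ gives
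\[
D_\tau\leq\iota/\tau+2^{-J}\tau/\iota=2^{1-J/2}.
\]
Since $K^2\tau^2=e^{4\ell}B_n$ and $6\log2>4$, (\ref{lever}) holds in both cases.

\textit{Step 2: Coefficients of size $\theta$ are missed.} This step is a change of measure in the style of Brown and Low (1996). Let $k=s-J$. For $S\subseteq\{J+1,\dots,p\}$ with $|S|\leq k$, let $g_S=\theta\sum_{j\in S}x_j$, and let $P_S$ and $\E_S$ refer to the model $u+g_S\in\F$. Define $\hat\beta_j=\langle\delta,x_j\rangle$.

Draw $S$ uniformly among the sets of size $k$, draw $j$ uniformly from $S$, and let $T=S\setminus\{j\}$. Given $T$, the index $j$ is uniform over $p-s+1$ values. Write $\operatorname{avg}$ for the average over this draw. Bessel's inequality gives
\begin{align*}
\operatorname{avg}\E_T\hat\beta_j^2&\leq\frac{R_n}{p-s}\leq\theta^2e^{(\rho-1+o(1))\ell},\\
\operatorname{avg}\E_S\hat\beta_j^2&\leq2\theta^2+\frac{2R_n}{k}\leq\theta^2e^{(\rho+o(1))\ell}.
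\end{align*}
Let $\Lambda=dP_S/dP_T$. Under $P_S$, and conditional on the sampled characteristics, $\log\Lambda$ is $N(I/2,I)$ with $I=\theta^2\sum_ix_{ij}^2/\sigma^2$. In the binary case $I=2c\ell$, and in the normal case $I$ is distributed as $2c\ell\chi^2_n/n$. Since $\ell/n\to0$, for fixed $z>0$ we have $\E_S\Lambda^z=e^{(cz(1+z)+o(1))\ell}$.

Take $z=\sqrt{\rho'/c}$ and $t=c+2\sqrt{c\rho'}$, and note that $t<1-\rho'$. By Markov's inequality, $P_S(\Lambda>e^{t\ell})\leq e^{(-\rho'+o(1))\ell}$. Splitting on this event and using the Cauchy--Schwarz inequality,
\[
\E_S|\hat\beta_j|\leq\big(e^{t\ell}\,\E_T\hat\beta_j^2\big)^{1/2}+\big(e^{(-\rho'+o(1))\ell}\,\E_S\hat\beta_j^2\big)^{1/2}.
\]
Both terms have average $o(\theta)$, because $\rho<\rho'$. Hence there is a set $S$ of size $k$ such that, at $f=u+g_S$,
\[
\langle b_f,-g_S\rangle=\theta\sum_{j\in S}(\theta-\E_S\hat\beta_j)\geq(c-o(1))B_n .
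\]

\textit{Step 3.} Let $h$ be $-g_S$ truncated to $[-\tau,\tau]$. Then $\|h\|^2\leq cB_n$ and
\[
\|h+g_S\|^2\leq\tau^{-2}\int g_S^4\,d\mu\leq3e^{-2\ell}B_n .
\]
Since $\|b_f\|^2\leq R_n=o(e^\ell B_n)$, we get $\langle b_f,h\rangle\geq(c-o(1))B_n$ and $R_n/K=o(B_n)$. Lemma \ref{l:dual} and (\ref{lever}) give $G(f)\geq(c-o(1))B_n$. Let $c$ increase to $(1-\sqrt\rho)^2$.
\end{proof}

Guo et al.\ (2024) prove that $R^*(n)\sim B_n$ for standard normal characteristics when $s/p\to0$ and $s\ell/n\to0$. In that setting, the case $\rho=0$ of Proposition \ref{p:sparse} is sharp, because $G\leq R$. It implies that every asymptotically minimax procedure has $G_n/R_n\to1$. In contrast to the smooth case, multiplying the risk by a constant buys no first-order reduction in the gain from lying. The risk level $\sigma^2p/n$, which makes no use of sparsity, corresponds to $\rho=1$. Any procedure that improves on this level by a fixed power of $p/s$ leaves a gain of order at least $B_n$. We do not claim that the constant is sharp when $\rho>0$.

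\section{Conclusion}

The incentive to lie to a benevolent statistician cannot be removed by a better choice of algorithm. In the environments studied here, it follows from the difficulty of the learning problem. Treating the gain from lying as a constraint on minimax estimation gives a well-defined way to select a procedure, and it requires no common prior. For smooth models the solution is to regularize less, at a price that can be computed exactly. For sparse models, no constant-factor sacrifice of accuracy helps.

Our analysis retains three features of the Eliaz--Spiegler model: the loss is quadratic, the training sample is truthful, and honesty is assessed against all beliefs. The last feature makes $G$ a worst-case quantity, which an agent who knows little about $f$ may be unable to realize. It remains open how much information he needs in order to do so, and what happens when his reports become the training data for later users.

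\bigskip

\noindent{\LARGE Appendix: Proof of Inequality (\ref{capped})}\medskip

\noindent We adapt Pinsker's Gaussian prior. Let $c=(1-2\zeta)^2$. For the finitely many $j$ with $w_j>0$, draw independent coefficients
\[
\beta_j\sim N(0,ct_j),\qquad t_j=\frac{\sigma^2}{N}\cdot\frac{w_j}{1-w_j}=\frac{\sigma^2w_j}{N\kappa a_j},
\]
and let $g=\sum_j\beta_je_j$. By the definition of $\kappa$ and by (\ref{pinsker}),
\[
\sum_ja_j^2t_j=1,\qquad\max_ja_j^2t_j\leq\frac{\sigma^2}{N\kappa^2}\to0 .
\]
Thus $\sum_ja_j^2\beta_j^2$ has mean $c<(1-\zeta)^2$ and vanishing variance. Since $a_j\to\infty$ as $|j|\to\infty$, the same two facts give $\sum_jt_j\to0$, and so $\E\|g\|^2\to0$. The prior therefore assigns probability $1-o(1)$ to $\F_0$. The capped loss is at most $\tau^2=TQ_N$. It follows that the left side of (\ref{capped}) is at least the Bayes risk under the capped loss, minus $o(Q_N)$.

Fix $x$, and let $e(x)$ be the vector $(e_j(x))_{j:w_j>0}$. The posterior distribution of $g(x)$ is normal with variance $V=e(x)^\top H^{-1}e(x)$, where
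\[
H=\operatorname{diag}\Big(\frac1{ct_j}\Big)+\frac1{\sigma^2}\sum_{i=1}^Ne(x_i)e(x_i)^\top .
\]
This posterior is symmetric and unimodal, so its mean minimizes the expected capped loss. The Bayes risk at $x$ is thus $\E\min\{VZ^2,\tau^2\}$, with $Z$ independent of $V$.

The matrix $\E H$ is diagonal, with entries $1/(ct_j)+N/\sigma^2\leq N/(c\sigma^2w_j)$. Let $q$ be the vector with entries $q_j=w_je_j(x)$. Because $w_j=w_{-j}$ and $e_j^2+e_{-j}^2=2$,
\[
q^\top e(x)=\sum_jw_j,\qquad\E[q^\top Hq]\leq\frac{N}{c\sigma^2}\sum_jw_j .
\]
The Cauchy--Schwarz inequality gives $1/V\leq q^\top Hq/(q^\top e(x))^2$, and therefore $\E[1/V]\leq1/(cQ_N)$. Finally, by Jensen's inequality applied to $1/V$,
\[
\E\min\{VZ^2,\tau^2\}\geq\E\frac{Z^2}{1/V+Z^2/\tau^2}\geq\E\frac{Z^2}{1/(cQ_N)+Z^2/\tau^2}\geq cQ_N\,\E\frac{Z^2}{1+Z^2/T}.
\]
Integrating over $x$ proves (\ref{capped}).

\end{document}
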